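\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Aff}{\operatorname{Aff}}

\title{The Optimal Smoothing Radius for Symmetric Mean Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The center of an unknown symmetric distribution of variance $\sigma^2$ can be estimated from $n$ samples with nearly the subgaussian error for variance $1/(n\I_r)$, where $\I_r$ is the Fisher information after Gaussian smoothing at radius $r$. This was proved by Gupta, Lee and Price for an estimator that is given a radius $r\ge\sigma(\log\frac1\delta/n)^{1/13}$, where $\delta$ is the failure probability. We determine how small $r$ can be. With $L=\log\frac2\delta$, the threshold is
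\[
r_*=\sigma\Big(n^{-1/4}+\sqrt{\tfrac Ln\log\tfrac{en}L}\Big).
\]
For $r\gg r_*$, a polynomial-time estimator that is told none of $r$, $\sigma$ and $\delta$ has error within a factor $1+o(1)$ of the exact $N(0,\frac1{n\I_r})$ quantile. For $r\ll r_*$, every estimator loses an unbounded factor. Under a $p$-th moment bound, for any $p>0$, the same holds with $n^{-p/(3p+2)}$ in place of $n^{-1/4}$. A version of the upper bound needs no moments at all.
\end{abstract}

\section{Introduction}

If all we know about a distribution $f$ is that its variance is $\sigma^2$, then $n$ samples locate its mean $\mu$ to within $(1+o(1))\sigma\sqrt{2\log\frac1\delta/n}$ with probability $1-\delta$ \citep{catoni,LV}. Knowing the shape of $f$ lowers the asymptotic variance from $\sigma^2/n$ to $1/(n\I)$, where $\I\ge1/\sigma^2$ is the Fisher information. \citet{stone} proved that it is enough to know that $f$ is symmetric about $\mu$.

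Stone's theorem fixes $f$ and lets $n$ grow. For a given $n$, most of $\I$ may come from features of $f$ that are too fine or too rare to show up in the sample. A finite-sample theory has to say which features can be used.

\paragraph{Smoothed Fisher information.}
Let $f_r$ be the density of $X+rZ$, where $X\sim f$ and $Z\sim N(0,1)$ are independent, and let $\I_r=\int(f_r')^2/f_r$. This quantity, introduced to location estimation by \citet{GLPV}, discounts features narrower than $r$. It increases as $r$ decreases, so guarantees at smaller radii are stronger. \citet{GLP} gave an estimator for unknown symmetric $f$ such that, when $n/\log\frac1\delta$ is large, with probability $1-\delta$,
\begin{equation}\label{eq:GLP}
|\wh\mu-\mu|\le(1+\eta)\sqrt{\frac{2\log\frac2\delta}{n\I_r}}
\qquad\text{for }\eta=\Big(\frac{\log\frac1\delta}{n}\Big)^{1/13}\text{ and }\eta\sigma\le r\le\sigma .
\end{equation}
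They note that the polynomial is suboptimal. Their estimator also takes $r$ as input, which calls for an estimate of $\sigma$, and they ask whether this can be avoided.

\paragraph{Our results.}
We find the optimal radius and reach it without knowing $\sigma$. Throughout, $L=\log\frac2\delta$, and $z_\delta$ is defined by $\Pr[|Z|>z_\delta]=\delta$. For $\delta\le\frac12$ we have $z_\delta>\frac23$ and $L\lesssim z_\delta^2\le2L$. The only input to our estimator, apart from the samples, is a tolerance $\eta$.

\begin{theorem}[Upper bound]\label{thm:main}
For every $n$ and $\eta\in[n^{-1/10},1]$ there is a randomized polynomial-time\footnote{We count arithmetic, evaluating the Gaussian distribution function, and locating a sign change of a continuous function of one variable as basic operations.} estimator $\wh\mu$ with the following property. Let $p>0$, $\delta\le\frac12$ and $L\le n$. Let $f$ be symmetric about $\mu$ with $\E|X-\mu|^p\le\sigma^p$, and suppose that
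\begin{equation}\label{eq:range}
C_p\,\sigma\Big(\eta^{-2}n^{-\frac p{3p+2}}+\eta^{-3}\sqrt{\tfrac Ln\log\tfrac{en}L}\Big)\le r\le\sigma ,
\end{equation}
where $C_p$ depends only on $p$. Then with probability at least $1-\delta$,
\begin{equation}\label{eq:goal}
|\wh\mu-\mu|\le(1+\eta)\frac{z_\delta}{\sqrt{n\I_r}} .
\end{equation}
\end{theorem}

Both terms in \eqref{eq:range} are necessary, including the logarithm.

\begin{theorem}[Lower bound]\label{thm:lower}
For all $p>0$ and $K\ge1$ there is $c>0$ such that the following holds. Let $\delta\le\frac18$, $L\le cn$ and
\[
0<r\le c\,\sigma\Big(n^{-\frac p{3p+2}}+\sqrt{\tfrac Ln\log\tfrac{en}L}\Big).
\]
For every estimator, even one that depends on $p,\sigma,r$ and $\delta$, there is a distribution $f$, symmetric about some $\mu$ and with $\E|X-\mu|^p\le\sigma^p$, for which $\Pr\big[|\wh\mu-\mu|>Kz_\delta/\sqrt{n\I_r}\big]>\delta$.
\end{theorem}

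Take $p=2$. For fixed $\eta$ and $\delta$, the radius drops from $\sigma n^{-1/13}$ to the optimal $\sigma n^{-1/4}$. For the value of $\eta$ in \eqref{eq:GLP}, the left side of \eqref{eq:range} is $O(\eta^{5/4}\sigma)$, so Theorem~\ref{thm:main} contains \eqref{eq:GLP} for $\delta\le\frac12$. It also replaces $\sqrt{2L}$ by the exact Gaussian quantile, for instance $2.72$ by $1.96$ at $\delta=0.05$. No smaller constant is possible even when $f$ is Gaussian. One estimator serves all $p$, $\sigma$, $r$ and $\delta$.

Moments enter only through two features of $f$. Let $\tau$ be the least number with $\Pr[|X-\mu|\le\tau]\ge\frac12$, and let
\[
D_r=\int_\R\min\{1/r,\;nf_r(y)\}\,dy .
\]
Roughly, $D_r$ counts the windows of length $r$ occupied by $n$ samples from $f_r$. Theorem~\ref{thm:main} is a corollary of the next result, which applies to every symmetric distribution.

\begin{theorem}[No moment assumptions]\label{thm:general}
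There is a universal constant $C$ such that, for every $n$ and $\eta\in(0,1]$, there is a randomized polynomial-time estimator with the following property. Let $f$ be symmetric about $\mu$, let $\delta\le\frac12$, and put $\bar L=L+\eta^{-1}\log n$. If $r>0$ satisfies
\begin{equation}\label{eq:general}
nr^2\I_r\ge C\big(\eta^{-4}D_r+\eta^{-6}\bar L\big)
\qquad\text{and}\qquad
r\ge C\eta^{-5/2}\,\tau\sqrt{\frac{\bar L}n\log\frac4{r^2\I_r}},
\end{equation}
then \eqref{eq:goal} holds with probability at least $1-\delta$.
\end{theorem}

For fixed $f,r,\eta,\delta$, dominated convergence gives $D_r=o(n)$. So \eqref{eq:general} holds for all large $n$, however heavy the tails are.

We have not optimized the powers of $\eta$, and we do not determine the exact loss below the threshold. Our optimality claim concerns moment classes. For a particular distribution, such as the uniform one, other methods can do better than Theorem~\ref{thm:general}.

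\section{Related Work}

The closest work is \citet{GLP}. We keep their benchmark and their plan, which goes back to \citet{stone}: get a rough location, learn a score from a small part of the data, and refine. We also take from them the use of pairwise means for the rough location, based on \citet{MP}. Smoothed Fisher information bounds for a known shape are due to \citet{GLPV} and \citet{GLPhd}.

In the asymptotic theory, sample splitting for adaptive estimation appears in \citet{bickel}. \citet{jin} selects the smoothing parameter from the data, and \citet{mammen} and \citet{DGT} study second-order terms. Our selection rule is a penalized form of the score matching criterion of \citet{cox} and \citet{hyvarinen}, which \citet{feng} use to build efficient convex $M$-estimators. Estimation of Gaussian-smoothed scores is studied by \citet{WWY} and \citet{CW}, among others. Combining confidence intervals to remove the dependence on $\delta$ is an idea of \citet{devroye}. We use a variant that preserves the leading constant.

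Another line of work seeks the best rate for each distribution in a restricted family, up to constant or logarithmic factors. \citet{KXZ} treat many compactly supported distributions. \citet{CV} nearly attain the two-point testing rate for mixtures of symmetric log-concave densities with a common center. \citet{WG} attain it up to constants for symmetric log-concave densities, and more generally for symmetric unimodal densities with monotone hazard rate. These results are incomparable with ours, which have a sharp constant and no shape constraint beyond symmetry. \citet{CV} also show that the two-point rate is unattainable for general symmetric unimodal densities, by hiding information in steps of unknown width. The first term of Theorem~\ref{thm:lower} rests on the same principle, with a different family and benchmark.

\section{Proof Sketch}

This section is informal. Section~\ref{sec:steps} gives the precise statements, and the appendices prove them.

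\paragraph{Where the threshold comes from.}
Let $\sigma=1$ and $p=2$, so that $\I_r\gtrsim1$. Put mass $\alpha$ on separated spikes of width $r$. They contribute about $\alpha/r^2$ to $\I_r$, which matters once $\alpha\approx r^2$. The variance constraint lets them spread over a range $1/\sqrt\alpha$, so there is room for about $1/r^2$ spikes, sharing $nr^2$ samples. A spike at an unknown position is useful only if both it and its mirror image are sampled. Using most of the spikes therefore requires $nr^2\gtrsim1/r^2$, that is, $r\gtrsim n^{-1/4}$.

For the second term, put $f$ on a lattice of spacing $w\approx\sqrt{L/n}$, so that a shift by $w$ cannot be detected with confidence $1-\delta$. Smoothing damps the lattice only by a factor $e^{-\Theta(r^2/w^2)}$. Hence $\I_r$ stays large until $r\approx w\sqrt{\log(1/w)}$.

\paragraph{The estimator.}
For any bounded function $\psi$, the variable $\psi(X)-\psi(2\mu-X)$ is symmetric about zero. So we may estimate $\mu$ by solving
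\[
\textstyle\sum_i\psi(X_i)=\sum_i\psi(2\theta-X_i)
\]
for $\theta$ in a preliminary confidence interval. If $\psi'$ has a stable positive mean over the relevant shifts, the solution has variance at most about $1/(nQ)$, where $Q=2\E\psi'-\E\psi^2$. The quantity $Q$ can be checked on held-out data. We learn one $\psi$ for each of a small number of scales and keep the one with the best lower confidence bound on $Q$. The selected function always gives a valid guarantee, and accuracy requires only that one candidate be good.

\paragraph{Choosing a regular radius.}
The smoothed score can oscillate on the scale $r/\sqrt{\log(1/(r^2\I_r))}$. Resolving this scale everywhere would add a logarithm to the $n^{-1/4}$ term. However, the mean square derivative of the score equals the rate at which $\I_r$ grows as $r^2$ decreases. So a rough score at all nearby radii means that much more information is available at a slightly smaller radius. This gain pays for the finer resolution.

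\paragraph{Comparison to \citet{GLP}.}
They take one Newton step with a clipped kernel score, which needs a starting error well below $r^2\sqrt{\I_r}$. We solve the estimating equation exactly, and need only a starting error well below $r/\sqrt{\log(1/(r^2\I_r))}$. They control the score uniformly on a region of high density. We use a histogram whose $L^2$ error involves the sum, rather than the product, of the number of cells and $\log\frac1\delta$.

\section{Key Steps in Proof}\label{sec:steps}

\paragraph{Notation.}
Let $\varphi_r$ be the $N(0,r^2)$ density and $\bar\Phi(z)=\Pr[Z>z]$. Write $s_r=f_r'/f_r$ and $A_r=\int(f_r'')^2/f_r$, and let $\|\cdot\|_r$ be the norm of $L^2(f_r)$. The symbols $\lesssim$ and $O(\cdot)$ hide universal constants. For the upper bounds we assume that $\eta$ is below a small universal constant, and prove \eqref{eq:goal} with $1+O(\eta)$ in place of $1+\eta$. Dividing $\eta$ by a constant then gives the stated results.

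Let $m=\lfloor\eta n\rfloor$ and $N=n-4m$. Split the samples into blocks 1, 2, 3, 4 of sizes $2m,m,m,N$. Let $C_0,C_1$ be large universal constants and $\Lambda_0=C_0\eta^{-3}\log n$. A \emph{level} is a number $\Lambda$ with $\Lambda_0\le\Lambda\le m/48^2$. We assume that $n\ge3$ and that a level exists, since otherwise \eqref{eq:general} fails. In particular $n\ge C_0\eta^{-4}$.

\subsection{A Regular Radius}

\begin{lemma}\label{lem:radius}
Let $r>0$ and $\ell=\log\frac4{r^2\I_r}$. There are $\rho_0\in[r/2,r/\sqrt2]$ and $B\in[1,\ell]$ such that every $\rho\in[\rho_0,(1+\eta/\ell)\rho_0]$ satisfies
\[
A_\rho\lesssim B\,\I_\rho/r^2\qquad\text{and}\qquad\I_\rho\ge(1-72\eta)B^2\I_r .
\]
\end{lemma}

\subsection{Histogram Score}

Fix $0<h\le\rho$. Add independent $N(0,\rho^2)$ noise to each sample in block 2. Cut $\R$ into cells $\Gamma_j=[2jh,2(j+1)h)$, and let $n_j^-$ and $n_j^+$ count the noisy samples in the left and right halves of $\Gamma_j$. Define
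\begin{equation}\label{eq:hist}
g=\frac2h\cdot\frac{n_j^--n_j^+}{n_j^-+n_j^+}\quad\text{on }\Gamma_j,
\end{equation}
with $0/0=0$. Then $|g|\le2/h$, and $g$ estimates $-s_\rho$.

\begin{lemma}\label{lem:hist}
Let $\Lambda$ be a level and $r/2\le\rho\le3r/4$. With probability at least $1-2e^{-2\Lambda}$,
\[
\|g+s_\rho\|_\rho^2\lesssim h^2A_\rho+\frac{(r/h)D_r+\Lambda}{mh^2}.
\]
\end{lemma}

To apply $g$ to samples without added noise, we define
\begin{equation}\label{eq:psi}
\psi=g*\varphi_\rho,\qquad W=g^2*\varphi_\rho,\qquad V=\E W(X)=\|g\|_\rho^2,\qquad a(t)=\E\psi'(X+t).
\end{equation}
Here the expectations treat $g$ as fixed. An accurate $g$ keeps its slope under small shifts.

\begin{lemma}\label{lem:shift}
If $|g|\le2/h$ and $|t|\le2h$, then
\[
2a(t)-V\ge\I_\rho-\|g+s_\rho\|_\rho^2-2|t|\sqrt{A_\rho}\,\big(\sqrt V+2\sqrt{\I_\rho}\big).
\]
\end{lemma}

\subsection{Local Estimation}

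The first algorithm works at one level $\Lambda$. It returns an estimate together with a standard error.

\begin{algo}[Local Estimation]\label{alg:local}
The input is a level $\Lambda$.
\begin{enumerate}
\item Average block 1 in disjoint pairs, and sort the results as $U_{(1)}\le\dots\le U_{(m)}$. Let $k=\lfloor m/2-\sqrt{m\Lambda}\rfloor$, let $J=[U_{(k)},U_{(m+1-k)}]$, and let $\eps$ be the length of $J$. If $\eps=0$, return the point $J$ and $v_\Lambda=0$.
\item A \emph{candidate} is a pair $\rho=\eps(1+\eta/\log n)^i$, $h=2^{i'}\eps$, with integers $i,i'\ge0$ and $h\le\rho\le2\eps\sqrt n$. For each candidate, form $g$, $\psi$ and $W$ from block 2.
\item Let $\mathcal T$ consist of $n+1$ equally spaced points from $-2\eps$ to $2\eps$. For each candidate, compute on block 3
\[
\wh a=\min_{t\in\mathcal T}\frac1m\sum_i\psi'(X_i+t),\qquad\wh V=\frac1m\sum_iW(X_i),
\]
and put $\beta=C_1\Lambda/(\eta mh^2)$ and $Q=2\wh a-(1+8\eta)\wh V-8\beta$. Select a candidate with the largest $Q$.
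\item For the selected $\psi$, define on block 4
\[
S(\theta)=\frac1{2N}\sum_i\big[\psi(X_i)-\psi(2\theta-X_i)\big].
\]
If $S$ has opposite signs at the endpoints of $J$, let $\mu_\Lambda$ be a root of $S$ in $J$. Otherwise let $\mu_\Lambda$ be an endpoint with the smaller $|S|$. Return $\mu_\Lambda$ and $v_\Lambda=\min\{2\eps,(NQ)^{-1/2}\}$, where the second term is $\infty$ if $Q\le0$.
\end{enumerate}
\end{algo}

There are $O(\eta^{-1}\log^3n)$ candidates, and hence at most $n$. Each $g$ is nonzero on at most $m$ cells, so the running time is polynomial.

\begin{proposition}[Local Estimation]\label{prop:local}
Let $f$ be symmetric about $\mu$ and let $\Lambda$ be a level.
\begin{enumerate}
\item[(i)] For $\frac12\le z\le\sqrt{2\Lambda}$,
\[
\Pr\big[|\mu_\Lambda-\mu|>(1+\eta)zv_\Lambda\big]\le2\bar\Phi(z)e^{-\eta z^2/2}+e^{-\Lambda}.
\]
\item[(ii)] Let $\ell=\log\frac4{r^2\I_r}$, and suppose that for a large universal constant $C_2$,
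\begin{equation}\label{eq:admissible}
\eta^4nr^2\I_r\ge C_2(\Lambda+D_r)\qquad\text{and}\qquad r\ge C_2\eta^{-3/2}\tau\sqrt{\Lambda\ell/n}.
\end{equation}
Then $v_\Lambda\le(1+O(\eta))/\sqrt{n\I_r}$ with probability at least $1-e^{-\Lambda}$.
\end{enumerate}
\end{proposition}

\subsection{Global Estimation}

The second algorithm removes the choice of level. To \emph{clamp} a point to an interval is to move it to the nearest point of that interval.

\begin{algo}[Global Estimation]\label{alg:global}
The input is the tolerance $\eta$.
\begin{enumerate}
\item For each level of the form $\Lambda_j=2^j\Lambda_0$, $j\ge0$, run Algorithm~\ref{alg:local} on the same samples to get $(\mu_j,v_j)$. Let $H_j$ be the closed interval with center $\mu_j$ and radius $3\eta\sqrt{\Lambda_j}\,v_j$.
\item Start from $\mu_0$, clamp to $H_1,H_2,\dots$ in this order, and return the result $\wh\mu$.
\end{enumerate}
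\end{algo}

For a given $\delta$, the intervals at levels near $L$ are short compared with the target error and have accurate centers. Those at levels well above $L/\eta^2$ contain $\mu$. Those in between again have accurate centers, so clamping to them does no harm. Appendix~\ref{app:global} turns this into proofs of Theorems~\ref{thm:general} and~\ref{thm:main}.

\subsection{Lower Bounds}

Say that \emph{factor $K$ is unattainable} if every estimator has $\Pr[|\wh\mu-\mu|>Kz_\delta/\sqrt{n\I_r}]>\delta$ for some symmetric $f$ with $\E|X-\mu|^p\le\sigma^p$. The following two propositions give Theorem~\ref{thm:lower}. In both, $\delta\le\frac18$, and the constants $c_p,\sigma_p,w_p>0$ depend only on $p$.

\begin{proposition}[Lattice]\label{prop:lattice}
If $n\ge eL$ and $r\le c_p\sigma\sqrt{\frac Ln\log\frac{en}L}$, then factor $(n/L)^{1/4}$ is unattainable. This holds even if $f$ is known up to translation.
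\end{proposition}

\begin{proposition}[Hidden spikes]\label{prop:spikes}
Choose units so that $\sigma=\sigma_p$. Let $M\ge32$ and $w=Mr$. If $\sqrt{L/n}\le w\le w_p$ and $M^2nw^{3+2/p}\le1$, then factor $M/400$ is unattainable.
\end{proposition}

\appendix

\section{Properties of Smoothed Distributions}

The facts in the next lemma are known. Bounds as in (a) appear in \citet{GLPV}.

\begin{lemma}\label{lem:basic}
For every distribution $f$ and every $r>0$:
\begin{enumerate}
\item[(a)] $\I_r$ and $A_r$ are nonincreasing in $r$, and $\frac1{9(\tau+r)^2}\le\I_r\le\frac1{r^2}$.
\item[(b)] $\|s_r^2\|_r^2\le3A_r$ and $\|s_r'\|_r^2\le A_r\le4\|s_r'\|_r^2$.
\item[(c)] $d\I_r/d(r^2)=-\|s_r'\|_r^2$.
\item[(d)] $\|\sqrt{f_r(\cdot-t)}-\sqrt{f_r}\|_{L^2(\R)}\le|t|\sqrt{\I_r}/2$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=X+rZ$. Differentiating the convolution gives
\begin{equation}\label{eq:tweedie}
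s_r(Y)=-\E[Z\mid Y]/r,\qquad s_r'(Y)=(\Var(Z\mid Y)-1)/r^2 .
\end{equation}
So $\I_r\le1/r^2$, and $s_r(Y)$ and $s_r'(Y)$ have finite moments of all orders.

(a) By Cauchy--Schwarz, $(u*\varphi_t)^2/(f_r*\varphi_t)\le(u^2/f_r)*\varphi_t$. Taking $u=f_r'$ and $u=f_r''$ and integrating gives monotonicity. Also $\sup f_r\le\frac12\int|f_r'|\le\frac12\sqrt{\I_r}$. Hence $\frac13\le\Pr[|Y-\mu|\le\tau+r]\le(\tau+r)\sqrt{\I_r}$.

(b) Drop the subscripts and evaluate at $Y$. Integration by parts gives $\E s^4=\int s^3f_r'=-3\E[s^2s']$, so $\E s^4\le9\E(s')^2$ by Cauchy--Schwarz. Since $f_r''/f_r=s'+s^2$, we get $A_r=\E(s')^2+\frac13\E s^4$. Both claims follow.

(c) Put $t=r^2$, $M_2=\Var(X\mid Y)=t\Var(Z\mid Y)$ and $e(t)=\E M_2$. \citet[Proposition 9]{GWSV} prove, for every distribution of $X$, that the derivative of $e$ with respect to $1/t$ is $-\E M_2^2$. Thus $e'(t)=\E M_2^2/t^2$. By \eqref{eq:tweedie}, $\I_r=1/t-e(t)/t^2$ and $s_r'(Y)=M_2/t^2-1/t$. Differentiating the first identity and comparing with the mean square of the second gives (c).

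(d) This follows from $\|(\sqrt{f_r})'\|_{L^2(\R)}=\sqrt{\I_r}/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:radius}]
For $t\in[r^2/4,r^2/2]$, let $\phi(t)=\log(\I_{\sqrt t}/\I_r)$. By Lemma~\ref{lem:basic}(a), $0\le\phi\le\ell$ and $\ell>1$. So the function $\phi/\ell-2e^{-\phi/2}$ takes values in $[-2,1]$. By the mean value theorem, at some point $t=\rho_0^2$,
\[
\big(1/\ell+e^{-\phi/2}\big)|\phi'|\le12/r^2 .
\]
Let $B=\min\{\ell,e^{\phi/2}\}$ at this point. Then $|\phi'|\le12B/r^2$ and $\I_{\rho_0}=e^\phi\I_r\ge B^2\I_r$. By Lemma~\ref{lem:basic}(b,c), $A_{\rho_0}\le4\I_{\rho_0}|\phi'|\le48B\I_{\rho_0}/r^2$.

For $\rho$ in the stated range, $A_\rho\le A_{\rho_0}$ and $\rho^2-\rho_0^2\le3\eta r^2/(2\ell)$. Therefore
\[
\I_\rho\ge\I_{\rho_0}-(\rho^2-\rho_0^2)A_{\rho_0}\ge(1-72\eta)\I_{\rho_0},
\]
which gives both claims.
\end{proof}

\section{Histogram Score}

In this appendix $s=s_\rho$ and $\|\cdot\|=\|\cdot\|_\rho$.

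\begin{proof}[Proof of Lemma~\ref{lem:hist}]
Let $b_j^-,b_j^+$ be the masses under $f_\rho$ of the two halves of $\Gamma_j$. Put $b_j=b_j^-+b_j^+$ and $\xi_j=(b_j^--b_j^+)/b_j$, and let $g^*=2\xi_j/h$ on $\Gamma_j$. We bound $\|g^*+s\|$ and $\|g-g^*\|$ separately.

\emph{Bias.} On each cell $\Gamma=\Gamma_j$, let $c$ be the value of $s$ at a point of the closure of $\Gamma$ where $|s|$ is smallest. Then $|c|\le|s|$ and $|s-c|\le|s|$ on $\Gamma$, because either $c=0$ or $s$ has constant sign there. The function $u=(s-c)\sqrt{f_\rho}$ vanishes at that point, and
\[
|u'|=|s'+(s-c)s/2|\sqrt{f_\rho}\le(|s'|+s^2/2)\sqrt{f_\rho}.
\]
Also $\int_\Gamma u^2\le4h^2\int_\Gamma(u')^2$. Regard $c$ as a step function, sum over cells, and apply Lemma~\ref{lem:basic}(b). This gives
\begin{equation}\label{eq:step}
\|s-c\|\le2h\big(\|s'\|+\|s^2\|/2\big)\lesssim h\sqrt{A_\rho}.
\end{equation}

Let $\chi(y)$ be the distance from $y\in\Gamma$ to the boundary of $\Gamma$. Then $b_j^--b_j^+=\int_\Gamma\chi'f_\rho=-\int_\Gamma\chi sf_\rho$, so on $\Gamma$,
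\[
(g^*+c)\,b_j=-\frac2h\int_\Gamma\chi\,(s-c)f_\rho-\frac{2c}h\int_\Gamma\Big(\chi-\frac h2\Big)f_\rho .
\]
The function $\chi-h/2$ has an antiderivative that vanishes at both ends of $\Gamma$ and is bounded by $h^2/8$. Integrating the last term by parts, and using $\chi\le h$ and $|c|\le|s|$, we get
\[
|g^*+c|\,b_j\le\int_\Gamma\big(2|s-c|+hs^2/4\big)f_\rho .
\]
Cauchy--Schwarz on each cell gives $\|g^*+c\|\le2\|s-c\|+h\|s^2\|/4$. With \eqref{eq:step} and Lemma~\ref{lem:basic}(b), this yields $\|g^*+s\|\lesssim h\sqrt{A_\rho}$.

\emph{Sampling error.} Let $n_j=n_j^-+n_j^+$ and $\wh\xi_j=(n_j^--n_j^+)/n_j$, so that $\|g-g^*\|^2=4h^{-2}\sum_jb_j(\wh\xi_j-\xi_j)^2$. Let $\mathcal H=\{j:mb_j\ge1\}$. Since $|\wh\xi_j-\xi_j|\le2$,
\begin{equation}\label{eq:three}
\sum_jmb_j(\wh\xi_j-\xi_j)^2\le4\sum_{j\notin\mathcal H}mb_j+2\sum_{j\in\mathcal H}n_j(\wh\xi_j-\xi_j)^2+4\sum_{j\in\mathcal H}(mb_j-2n_j)_+ .
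\end{equation}
Given the counts $n_j$, the variables $\sqrt{n_j}(\wh\xi_j-\xi_j)$ are independent and $1$-subgaussian, by Hoeffding's lemma. Each therefore has $\E\exp(n_j(\wh\xi_j-\xi_j)^2/4)\le\sqrt2$. By Markov's inequality, the second sum on the right of \eqref{eq:three} is at most $2|\mathcal H|+8\Lambda$ except with probability $e^{-2\Lambda}$.

The third sum is the maximum of $\sum_{j\in E}(mb_j-2n_j)$ over $E\subseteq\mathcal H$. For fixed $E$, the count $\sum_{j\in E}n_j$ is binomial, so $\E\exp\big(\sum_{j\in E}(mb_j/2-n_j)\big)\le1$. By Markov's inequality and a union bound over $E$, the third sum is at most $2|\mathcal H|+4\Lambda$ except with probability $e^{-2\Lambda}$. Outside these two events,
\[
\|g-g^*\|^2\lesssim\frac{\wt D+\Lambda}{mh^2},\qquad\text{where }\wt D=\sum_j\min\{1,mb_j\}.
\]

\emph{Counting cells.} For $|t|\le2r$ and $r/2\le\rho\le3r/4$, we have
\[
\varphi_\rho(x+t)\le\frac r\rho\exp\Big(\frac{t^2}{2(r^2-\rho^2)}\Big)\varphi_r(x)\lesssim\varphi_r(x).
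\]
So $b_j\lesssim hf_r(y)$ for every $y\in\Gamma_j$. As $h\le r$ and $m\le n$, it follows that $\min\{1,mb_j\}\lesssim r\min\{1/r,nf_r(y)\}$. Averaging over $y\in\Gamma_j$ and summing over $j$ gives $\wt D\lesssim(r/h)D_r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
We have $\E\psi(X+t)=\int g(y)f_\rho(y-t)\,dy$. Thus $a(0)=-\int gsf_\rho$, and $2a(0)-V=\I_\rho-\|g+s\|^2$. Differentiating twice in $t$ and using Cauchy--Schwarz and Lemma~\ref{lem:basic}(d),
\[
|a'(t)|=\Big|\int g(y)f_\rho''(y-t)\,dy\Big|\le\sqrt{A_\rho}\,\Big\|g\sqrt{f_\rho(\cdot-t)}\Big\|_{L^2(\R)}\le\sqrt{A_\rho}\Big(\sqrt V+\frac{|t|}h\sqrt{\I_\rho}\Big).
\]
Integrating this bound proves the lemma.
\end{proof}

\section{Local Estimation}

We need two tail bounds. The first is an interval version of the pairwise means bound of \citet{MP} and \citet{GLP}, with $\tau$ in place of $\sigma$.

\begin{lemma}\label{lem:J}
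With probability at least $1-4e^{-2\Lambda}$, we have $\mu\in J$ and $\eps\le96\tau\sqrt{\Lambda/m}$.
\end{lemma}

\begin{proof}
A pairwise mean $U$ is symmetric about $\mu$, so Hoeffding's inequality gives $\Pr[U_{(k)}>\mu]\le e^{-2\Lambda}$.

Let $\theta=48\sqrt{\Lambda/m}\le1$. Partition $[\mu-\tau,\mu+\tau]$ into at most $2/\theta$ intervals of length at most $2\theta\tau$. By Cauchy--Schwarz, two independent samples $X,X'$ fall in the same one of these intervals with probability at least $\theta/8$. By symmetry, $2(U-\mu)$ has the law of $X-X'$. Hence
\[
\Pr[U<\mu-\theta\tau]\le\tfrac12-\tfrac\theta{16}=\tfrac12-3\sqrt{\Lambda/m}.
\]
Since $k\ge m/2-2\sqrt{m\Lambda}$, Hoeffding's inequality gives $\Pr[U_{(k)}<\mu-\theta\tau]\le e^{-2\Lambda}$. The right endpoint of $J$ is handled in the same way.
\end{proof}

The second is a form of Cram\'er's moderate deviation bound, with its usual proof.

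\begin{lemma}\label{lem:cramer}
There is a universal $c>0$ with the following property. Let $T$ be a sum of i.i.d.\ centered variables, each bounded in absolute value by $\gamma$, with $\Var T\le1$. If $z\ge\frac12$ and $\gamma z\le c\eta$, then $\Pr[|T|>(1+\eta)z]\le2\bar\Phi(z)e^{-\eta z^2/2}$.
\end{lemma}

\begin{proof}
It suffices to bound the upper tail. If $\Var T$ is below a small universal constant, Bernstein's inequality gives $\Pr[T>z]\le e^{-6z^2}$. This is enough, since $\bar\Phi(z)\ge e^{-5z^2}$ for $z\ge\frac12$. Otherwise we may rescale so that $\Var T=1$, which increases the tail and changes $\gamma$ by a bounded factor.

Let $x=(1+\eta)z$ and $\kappa(\lambda)=\log\E e^{\lambda T}$. Boundedness of the summands gives $|\kappa'''|\le2\gamma\kappa''$, so $\kappa''=1+O(\gamma x)$ on $[0,2x]$. Thus some $\lambda=x(1+O(\gamma x))$ has $\kappa'(\lambda)=x$ and $\kappa(\lambda)-\lambda x=-x^2/2+O(\gamma x^3)$. Under the law tilted by $e^{\lambda T}$, the variable $T-x$ is centered with variance $u^2=\kappa''(\lambda)$. By the Berry--Esseen theorem it is within $O(\gamma)$ of $N(0,u^2)$ in Kolmogorov distance. The function $e^{-\lambda y}\mathbf 1_{y>0}$ has total variation $2$. So, with $\mathcal M(y)=e^{y^2/2}\bar\Phi(y)$,
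\[
\Pr[T>x]\le e^{-x^2/2+O(\gamma x^3)}\big(\mathcal M(\lambda u)+O(\gamma)\big).
\]
The function $\mathcal M$ is decreasing, and $y\mathcal M(y)$ is increasing for $y>0$. Hence $\mathcal M(\lambda u)\le(1+O(\gamma x))\mathcal M(x)$ and $\mathcal M(x)\gtrsim1/x$. It follows that
\[
\Pr[T>x]\le\bar\Phi(x)e^{O(\gamma x^3)}\le\bar\Phi(z)e^{-\eta z^2+O(\gamma z^3)},
\]
which suffices when $c$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
If $\eps=0$, then $v_\Lambda=0$, and $\mu_\Lambda=\mu$ whenever $\mu\in J$. So we consider $\eps>0$.

\emph{Bounds on $Q$.} Condition on blocks 1 and 2 and on the added noise. For a candidate, define
\[
a=\min_{|t|\le2\eps}a(t),\qquad\wt a=\min_{|t|\le2\eps}\frac1N\sum_{i\in\text{block 4}}\psi'(2\mu-X_i+t).
\]
The points $2\mu-X_i$ are i.i.d.\ from $f$. Since $|g|\le2/h$ and $\eps\le h\le\rho$, we have $0\le W\le4/h^2$, $|\psi'|\le2/h^2$ and $|\psi''|\le2/h^3$. For $|t|\le2\eps$, Cauchy--Schwarz gives
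\[
\psi'(x+t)^2\le W(x)\int\frac{\varphi_\rho'(y+t)^2}{\varphi_\rho(y)}\,dy=W(x)\,e^{t^2/\rho^2}\,\frac{\rho^2+t^2}{\rho^4}\lesssim\frac{W(x)}{h^2}.
\]
So $W(X)$ and $\psi'(X+t)$ are bounded by $4/h^2$ and have variance $O(V/h^2)$. By Bernstein's inequality, an average of at least $m$ copies of either one deviates from its mean by at most
\[
O\Big(\sqrt{\frac{V\Lambda}{mh^2}}+\frac\Lambda{mh^2}\Big)\le\eta V+O\Big(\frac\Lambda{\eta mh^2}\Big),
\]
except with probability $2e^{-6\Lambda}$. Take a union bound over the candidates, the shifts in $\mathcal T$, and blocks 3 and 4, using $\Lambda\ge\log n$. Passing from $\mathcal T$ to $[-2\eps,2\eps]$ costs $O(\eps/(nh^3))=O(1/(nh^2))$. So for large $C_1$, except with probability $e^{-2\Lambda}$, every candidate satisfies
\[
|\wh a-a|,\ |\wt a-a|,\ |\wh V-V|\le\eta V+\beta .
\]
Substituting into the definition of $Q$, with $\eta\le\frac18$, gives
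\begin{equation}\label{eq:sandwich}
2a-(1+12\eta)V-12\beta\le Q\le2\wt a-(V+\beta).
\end{equation}

\emph{Part (i).} Assume \eqref{eq:sandwich} and $\mu\in J$. If $v_\Lambda=2\eps$, then $|\mu_\Lambda-\mu|\le\eps\le zv_\Lambda$. Otherwise the selected candidate has $Q>0$ and $v_\Lambda=(NQ)^{-1/2}$. By \eqref{eq:sandwich}, $\wt a\ge\sqrt{Q(V+\beta)}$. For $\theta\in J$,
\[
-S'(\theta)=\frac1N\sum_i\psi'\big(2\mu-X_i+2(\theta-\mu)\big)\ge\wt a .
\]
So $S$ is strictly decreasing on $J$, and $S(\mu_\Lambda)$ lies between $0$ and $S(\mu)$. Therefore
\[
|\mu_\Lambda-\mu|\le|S(\mu)|/\wt a\le|T|\,v_\Lambda,\qquad\text{where }T=\sqrt{\frac N{V+\beta}}\;S(\mu).
\]

The selection does not use block 4. Conditionally on everything else, $T$ is a sum of i.i.d.\ symmetric variables. Its variance is at most $1$, because
\[
\E\Big[\frac{\psi(X)-\psi(2\mu-X)}2\Big]^2\le\E\psi(X)^2\le\E W(X)=V .
\]
Its summands are bounded by $\gamma=2/\sqrt{Nh^2\beta}\le\eta\sqrt{8/(C_1\Lambda)}$, so $\gamma z\le4\eta/\sqrt{C_1}$. For large $C_1$, Lemma~\ref{lem:cramer} bounds $\Pr[|T|>(1+\eta)z]$. The assumed events fail with probability at most $5e^{-2\Lambda}\le e^{-\Lambda}$, which proves (i).

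\emph{Part (ii).} By \eqref{eq:admissible}, $\ell\le\log n$. On the event of Lemma~\ref{lem:J}, \eqref{eq:admissible} also gives $\eps\le\eta r/\sqrt\ell$. If $r\ge2\eps\sqrt n$, then $v_\Lambda\le r/\sqrt n\le1/\sqrt{n\I_r}$, and we are done.

Otherwise take $\rho_0$ and $B$ from Lemma~\ref{lem:radius}. There is a candidate with
\[
\rho_0\le\rho\le(1+\eta/\ell)\rho_0\le\tfrac34r,\qquad\tfrac12r\sqrt{\eta/B}\le h\le r\sqrt{\eta/B},
\]
since $\eps\le r\sqrt{\eta/B}\le\rho_0$ and $r<2\eps\sqrt n$. This candidate is determined by $f$ and block 1, so Lemma~\ref{lem:hist} applies to it. Lemma~\ref{lem:radius} gives $h^2A_\rho\lesssim\eta\I_\rho$ and $\eps\sqrt{A_\rho}\lesssim\eta\sqrt{\I_\rho}$. Using \eqref{eq:admissible} and $B^2\I_r\lesssim\I_\rho$, we also have
\[
\frac{rD_r}{mh^3}\lesssim\frac{B^{3/2}D_r}{\eta^{5/2}nr^2}\lesssim\eta\I_\rho,
\qquad
\frac\Lambda{mh^2}\le\beta\lesssim\frac{B\Lambda}{\eta^3nr^2}\lesssim\eta\I_\rho .
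\]
So Lemma~\ref{lem:hist} gives $\|g+s_\rho\|_\rho^2\lesssim\eta\I_\rho$, and hence $V\lesssim\I_\rho$. By Lemma~\ref{lem:shift}, $2a-V\ge(1-O(\eta))\I_\rho$. Then \eqref{eq:sandwich} gives
\[
Q\ge(1-O(\eta))\I_\rho\ge(1-O(\eta))\I_r .
\]
The selected candidate has $Q$ at least this large, and $N\ge(1-4\eta)n$. This proves the bound on $v_\Lambda$. The total failure probability is at most $7e^{-2\Lambda}\le e^{-\Lambda}$.
\end{proof}

\section{Global Estimation}\label{app:global}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $z=z_\delta$, $v=1/\sqrt{n\I_r}$ and $L'=L+\log n$, so that $e^{-L'}=\delta/(2n)$. Let $j_1$ be the least $j\ge0$ with $\Lambda_j\ge L'$, and let $j_2\ge j_1$ be the least $j\ge0$ with $\eta^2\Lambda_j\ge L'$. Then $\Lambda_{j_2}\lesssim\eta^{-2}\bar L$. Since $r^2\I_r\le1$, condition \eqref{eq:general} with large $C$ shows that $\Lambda_{j_2}$ is a level. It also shows that \eqref{eq:admissible} holds at every level up to $\Lambda_{j_2}$.

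Apply Proposition~\ref{prop:local}(i) at level $\Lambda_j$, with $\eta\sqrt{2\Lambda_j}$ in the role of $z$. Since $2\bar\Phi(x)\le e^{-x^2/2}$ for $x\ge0$, this gives $\Pr[\mu\notin H_j]\le2e^{-\eta^2\Lambda_j}$. Now consider three events.
\begin{enumerate}
\item $\mu\in H_j$ for all $j\ge j_2$. This fails with probability at most $4e^{-L'}=2\delta/n$.
\item $v_j\le(1+O(\eta))v$ for $j_1\le j\le j_2$. By Proposition~\ref{prop:local}(ii), this fails with probability at most $\sum_{j\ge j_1}e^{-\Lambda_j}\le\delta/n$.
\item $|\mu_j-\mu|\le(1+\eta)zv_j$ for $j_1\le j\le j_2$. By Proposition~\ref{prop:local}(i), this fails with probability at most $(j_2+1)\delta e^{-\eta z^2/2}+\delta/n$.
\end{enumerate}
If $j_2=0$, the total failure probability is at most $\delta(e^{-\eta/5}+4/n)\le\delta$. If $j_2>0$, then $L'>\eta^2\Lambda_0=C_0\eta^{-1}\log n$. In that case $L\ge L'/2$, and $\eta z^2/2\ge\log n$ for large $C_0$. The total is then at most $\delta(\log_2n+5)/n\le\delta$.

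Suppose all three events hold. Let $H$ be the interval with center $\mu$ and radius $(1+C'\eta)zv$, for a large universal $C'$. It contains $\mu_j$ for $j_1\le j\le j_2$. If $j_1=0$, the running estimate starts in $H$. If $j_1>0$, then $\Lambda_{j_1}\le2L'\le4L\lesssim z^2$. So $H_{j_1}$ has radius $O(\eta zv)$ and lies inside $H$, and the running estimate is in $H$ after it is clamped to $H_{j_1}$.

Every later interval $H_j$ meets $H$, since it contains $\mu_j$ if $j\le j_2$ and contains $\mu$ otherwise. Clamping a point of $H$ to an interval that meets $H$ gives a point of $H$. Hence $\wh\mu\in H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify \eqref{eq:general}. In this proof, hidden constants may depend on $p$ but not on $C_p$. Put $x=r/\sigma\le1$. Markov's inequality gives $\tau\le2^{1/p}\sigma$, so $r^2\I_r\gtrsim x^2$ by Lemma~\ref{lem:basic}(a). For every $R>0$,
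\[
D_r\le2R/r+n\Pr[|X+rZ-\mu|>R]\lesssim R/r+n(\sigma/R)^p .
\]
Optimizing $R$ gives $D_r\lesssim(nx^{-p})^{1/(p+1)}$. So $nr^2\I_r\ge2C\eta^{-4}D_r$ as soon as $x$ exceeds a large multiple of
\[
\eta^{-\frac{4(p+1)}{3p+2}}\,n^{-\frac p{3p+2}} .
\]
This follows from \eqref{eq:range}, because $4(p+1)/(3p+2)\le2$.

Next let $\ell_0=\log\frac{en}L$, so that $1\le\ell_0\lesssim\log n$. By \eqref{eq:range}, $nx^2\ge C_p^2(\eta^{-4}n^{1/3}+\eta^{-6}L\ell_0)$. Since $\eta^{-3}\le n^{3/10}$, we have $\eta^{-4}n^{1/3}\gtrsim\eta^{-7}\log^2n$. Hence
\[
nx^2\gtrsim C_p^2\,\eta^{-6}\bar L\,\ell_0 .
\]
For large $C_p$ this completes the first condition in \eqref{eq:general}. That condition implies $\log\frac4{r^2\I_r}\le\log(n/\bar L)\le\ell_0$, so the last display gives the second condition as well.
\end{proof}

\section{Lower Bounds}

Write $\Aff(P,P')=\int\sqrt{dP\,dP'}$. We use three standard facts. Revealing additional variables cannot increase $\Aff$. Next, $\Aff(P,P')^2\ge e^{-\mathrm{KL}(P\|P')}$. Finally, $P(E)+P'(E^c)\ge\frac12\Aff(P,P')^2$ for every event $E$.

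Suppose that $P$ and $P'$ are laws of the sample, each a mixture over symmetric distributions, with centers $0$ and $\Delta$ respectively. For $\delta\le\frac18$ we have $\frac12e^{-L/8}>2\delta$. Taking $E=\{\wh\mu\ge\Delta/2\}$ shows that
\begin{equation}\label{eq:lecam}
\Aff(P,P')^2\ge e^{-L/8}\quad\Longrightarrow\quad\Pr\big[|\wh\mu-\mu|\ge\Delta/2\big]>\delta\ \text{ for some distribution in the mixtures.}
\end{equation}
This also covers randomized estimators.

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
Let $\sigma_0>0$ and $w=\sigma_0\sqrt{L/(4n)}$. Let $f$ give each $x\in w\mathbb Z$ mass proportional to $e^{-x^2/(2\sigma_0^2)}$. Since $w\le\sigma_0$, comparing sums with integrals shows that $\E|X|^p\le\sigma^p$ when $\sigma_0/\sigma$ is a suitable constant depending on $p$. The KL divergence from $f$ to its translate by $w$ is $w^2/(2\sigma_0^2)=L/(8n)$. So \eqref{eq:lecam} applies with $\Delta=w$.

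Let $\omega=2\pi/w$ and $Y=X+rZ$. Integration by parts and Cauchy--Schwarz give
\[
\omega e^{-\omega^2r^2/2}=\E[\omega\cos\omega Y]=-\E[s_r(Y)\sin\omega Y]\le\sqrt{\I_r}.
\]
For small $c_p$, the hypothesis gives $\omega^2r^2\le\frac12\log\frac nL$. Hence $\I_r\ge\omega^2\sqrt{L/n}$, and
\[
\Big(\frac nL\Big)^{1/4}\frac{z_\delta}{\sqrt{n\I_r}}\le\frac{\sqrt2}\omega<\frac w2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spikes}]
Put $\alpha=w^2$, $R=\alpha^{-1/p}$ and $k=\lceil R/w\rceil$. Let $u_1,\dots,u_k$ be independent with density $q(u)=\frac4w\cos^2(2\pi u/w)$ on $[-w/4,w/4]$, and let $d_j=R+jw+u_j$. Define
\[
f=(1-\alpha)N(\mu,1)+\frac\alpha{2k}\sum_{j=1}^k\big[N(\mu+d_j,r^2)+N(\mu-d_j,r^2)\big].
\]
We call the $2k$ narrow components spikes. For small $w_p$ we have $w\le1\le R$ and $R\le d_j\le4R$. So for every choice of the $u_j$,
\[
\E|X-\mu|^p\le\E|Z|^p+\E(4+|Z|)^p=:\sigma_p^p .
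\]

\emph{The smoothed information is large.} The centers of the spikes are at least $w/2\ge16r$ apart. Let $E$ be the union of the intervals of radius $4r$ around them, and let $E'=E+8r$. These two sets overlap only in endpoints. After smoothing, each spike has standard deviation $\sqrt2r$, so it puts mass at least $0.99$ on $E$ and at most $0.01$ on $E'$. Every point of $E'$ is at distance at least $R/2$ from $\mu$. The central component therefore puts mass at most $e^{-R^2/16}\le0.01\alpha$ on $E'$, for small $w_p$.

Thus $f_r$ gives $E$ mass at least $0.99\alpha$, and gives $E'$ mass at most $0.02\alpha$. By Lemma~\ref{lem:basic}(d), $\sqrt{0.99\alpha}-\sqrt{0.02\alpha}\le4r\sqrt{\I_r}$. For every choice of the $u_j$, then,
\begin{equation}\label{eq:spikeinfo}
\I_r\ge\frac\alpha{25r^2}=\frac{M^2}{25}.
\end{equation}

\emph{The information cannot be used.} Let $\Delta=\frac1{26}\sqrt{L/n}\le w/10$. Let $P$ and $P'$ be the laws of the sample for $\mu=0$ and $\mu=\Delta$, averaged over the $u_j$. Reveal the component from which each sample was drawn. The law of these labels does not depend on $\mu$. Given the labels, the central samples and the $k$ groups of samples from mirror pairs of spikes are independent. The central samples have affinity at least $e^{-n\Delta^2/8}$.

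Suppose the two spikes of pair $j$ receive $N_j^+$ and $N_j^-$ samples, not both zero. Reveal also the center $y$ of the spike with more samples, breaking ties to the right. Changing $\mu$ by $\Delta$ translates the law of $y$ by $\Delta$. Since $\|(\sqrt q)'\|_{L^2(\R)}=2\pi/w$, the two laws of $y$ have affinity at least $1-2\pi^2\Delta^2/w^2\ge e^{-40\Delta^2/w^2}$. Given $y$, the samples from that spike have the same law under both hypotheses. Each sample from the other spike is $N(2\mu-y,r^2)$, and contributes a factor $e^{-\Delta^2/(2r^2)}$. There are $\min\{N_j^+,N_j^-\}\le N_j^+N_j^-$ such samples.

The expected number of pairs that receive a sample is at most $\alpha n$, and $\E\sum_jN_j^+N_j^-\le n^2\alpha^2/(4k)$. Averaging over the labels with Jensen's inequality gives
\[
\Aff(P,P')\ge\exp\Big(-n\Delta^2\Big[\frac18+\frac{40\alpha}{w^2}+\frac{n\alpha^2}{8kr^2}\Big]\Big)\ge e^{-41n\Delta^2},
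\]
because $n\alpha^2/(kr^2)\le M^2nw^{3+2/p}\le1$. So $\Aff(P,P')^2\ge e^{-L/8}$, and \eqref{eq:lecam} applies. Finally, by \eqref{eq:spikeinfo},
\[
\frac M{400}\cdot\frac{z_\delta}{\sqrt{n\I_r}}\le\frac{5\sqrt2}{400}\sqrt{\frac Ln}<\frac\Delta2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Rescale so that $\sigma=\sigma_p$, and take $c\le\min\{1/e,K^{-4},c_p/2\}$. If $r\le c_p\sigma\sqrt{\frac Ln\log\frac{en}L}$, then Proposition~\ref{prop:lattice} applies, and $(n/L)^{1/4}\ge K$.

Otherwise the hypothesis on $r$ gives
\[
c_p\sigma\sqrt{L/n}\le r\le2c\,\sigma\,n^{-p/(3p+2)}.
\]
Let $M=\max\{400K,1/(c_p\sigma)\}$ and $w=Mr$. Then $\sqrt{L/n}\le w\le2c\sigma M$, and $M^2nw^{3+2/p}\le M^2(2c\sigma M)^{3+2/p}$. For $c$ small enough in terms of $p$ and $K$, Proposition~\ref{prop:spikes} applies, and $M/400\ge K$.
\end{proof}

\end{document}
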